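# Breaking the 5/3 barrier for shortest cycle covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bermond, Jackson and Jaeger (1983) and Alon and Tarsi (1985) proved that every bridgeless graph with $m$ edges has a cycle cover of length at most $\frac53m$. For general graphs, this bound has since been improved only by a logarithmic term. We lower the constant to $\frac{812}{495}<1.6405$. The result holds for arbitrary nonnegative edge weights, and the cover consists of three even subgraphs. The proof averages over $T$-joins and over translates of a circle-valued $T$-join along the circuits of a 2-factor.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. An *even subgraph* is a set of edges in which every vertex has even degree. A *cycle cover* is a family of even subgraphs whose union is the edge set, and its *length* is the sum of their sizes. Even subgraphs decompose into circuits, so one may equally speak of covers by circuits. Let $cc(G)$ be the minimum length of a cycle cover of a bridgeless graph $G$, and let $m=|E(G)|$.

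### Previous results

Alon and Tarsi [1] conjectured that $cc(G)\le\frac75m$. They, and independently Bermond, Jackson and Jaeger [2], proved
$$cc(G)\le\tfrac53m.$$
Fan [4] extended this bound to weighted graphs.

Better constants are known when the number $n_2$ of vertices of degree two is restricted. See Kaiser, Král', Lidický, Nejedlý and Šámal [9], Fan [6], and Kompišová and Lukoťka [10]. To our knowledge, the best general bounds are those of Song and Zhu [15]:
$$cc(G)<\tfrac{29}{18}m+\tfrac1{18}n_2,\qquad cc(G)\le\tfrac53m-\tfrac1{42}\log_2m .$$
Neither gives a constant below $\frac53$ for all graphs, since $n_2/m$ can be arbitrarily close to $1$.

A smaller constant was known only conditionally. Tutte's 3-flow conjecture would give $\frac{44}{27}$ (Fan [5]), and his 5-flow conjecture would give $\frac85$ (Jamshy, Raspaud and Tarsi [8]). OpenAI's recent proof of the cycle double cover conjecture provides a double cover by eight even subgraphs [13], but discarding the largest of them gives only $\frac74$.

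### The new result

We prove unconditionally that the constant $\frac53$ can be lowered.

**Theorem 1.** *Every bridgeless graph $G$ has a probability distribution on cycle covers $(C_1,C_2,C_3)$ such that, for every edge $e$,*
$$\mathbb E\,\bigl|\{i:e\in C_i\}\bigr|\le\frac{812}{495}.$$
*Consequently, for every $w:E(G)\to\mathbb R_{\ge0}$, some cycle cover satisfies*
$$w(C_1)+w(C_2)+w(C_3)\le\tfrac{812}{495}\,w(E(G)).$$
*In particular,*
$$cc(G)\le\tfrac{812}{495}m=\bigl(\tfrac53-\tfrac{13}{495}\bigr)m<1.6405\,m.$$

The first Song–Zhu bound remains stronger for unweighted graphs with $n_2\le\frac{29}{55}m$. The $\frac75$ conjecture remains open.

### Method and credit

Our proof resembles the $T$-join argument used by Wu and Ye [16, Theorem 2.2 and Lemma 2.5] for signed graphs. They obtain an even subgraph from a $T$-join whose size is bounded by averaging. They then solve a second $T$-join problem relative to a family of disjoint circuits. Its cost on those circuits is controlled by averaging the solution with its translate along them.

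We also use two $T$-joins, but our second takes values in the circle $\mathbb R/\mathbb Z$. Its existence follows from a recent theorem of Jafari [7], in the odd-cut form due to Naserasr [12].

The choice of the 2-factor and the final passage from a 4-flow to a cover are standard; see [9, 15]. The standard argument averages over the four translates of a $\mathbb Z_2^2$-flow along the 2-factor. The flow then vanishes on a quarter of the 2-factor, which leads to $\frac53$. Our new steps, Propositions 5 and 6, replace $\frac14$ by $\frac{38}{165}$. We construct a suitably constrained flow modulo 10, translate it by fractional amounts, and round it in two different ways.

Since [7] and [12] are recent preprints, Section 6 includes a full proof of the statement we need from them. The proof of Theorem 1 therefore relies only on four classical facts:

- Edmonds' perfect matching polytope theorem;
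- total unimodularity of incidence matrices of digraphs;
- the max-flow min-cut theorem;
- Kirchhoff's formula for random spanning trees.

## 2. Preliminaries

For a function $x$ and a subset $A$ of its domain, write $x(A)=\sum_{a\in A}x(a)$, and let $\mathbf 1_A$ be the indicator function of $A$. For a graph $G=(V,E)$ and $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one end in $S$.

If $G$ is oriented, the *boundary* of $a:E\to\mathbb R$ is
$$\partial a(v)=\sum_{e\text{ leaving }v}a(e)-\sum_{e\text{ entering }v}a(e).$$
A *flow modulo $k$* is a function $f:E\to\mathbb Z$ with $\partial f(v)\in k\mathbb Z$ for every $v$.

**Lemma 2.** *Suppose that $a:E\to\mathbb R$ has integer boundary. There is a random function $A:E\to\mathbb Z$ such that $\partial A=\partial a$ and, for every edge $e$,*
$$\lfloor a(e)\rfloor\le A(e)\le\lceil a(e)\rceil,\qquad \mathbb E A(e)=a(e).$$

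*Proof.* The polytope $\{z:\partial z=\partial a,\ \lfloor a\rfloor\le z\le\lceil a\rceil\}$ contains $a$. Its vertices are integral, because the incidence matrix of a digraph is totally unimodular [14]. Write $a$ as a convex combination of these vertices. ∎

We call $A$ a *random rounding* of $a$. The conditions determine the distribution of each $A(e)$. In particular,
$$\Pr[A(e)\equiv0\pmod 4]=\max\{0,\ 1-\operatorname{dist}(a(e),4\mathbb Z)\}.\tag{1}$$
We never need independence between different edges.

**Lemma 3.** *Let $F$ be an even subgraph and let $g$ be a flow modulo 4. Suppose that $Z=\{e:g(e)\equiv0\pmod 4\}$ is contained in $F$. Then there are three even subgraphs that cover each edge of $E\setminus F$ twice, each edge of $F\setminus Z$ once, and each edge of $Z$ three times.*

*Proof.* The set $D_1$ of edges on which $g$ is odd is an even subgraph. By decomposing it into circuits, choose a function $o$ with $\partial o=0$ that is $\pm1$ on $D_1$ and zero elsewhere.

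The function $(g-o)/2$ is integral and has even boundary. Hence the set $D_2$ on which it is odd is an even subgraph. An edge outside $D_1$ lies in $D_2$ exactly when $g(e)\equiv2\pmod4$. Thus $D_1\cup D_2=E\setminus Z$.

Put $D_3=D_1\triangle D_2$. Every edge outside $Z$ lies in exactly two of the $D_i$, and the edges of $Z$ lie in none. The even subgraphs $C_i=F\triangle D_i$, for $i=1,2,3$, have the stated multiplicities. ∎

## 3. Circular $T$-joins and a constrained flow modulo 10

Let $T\subseteq V$. A *$T$-join* is an edge set whose set of odd-degree vertices is $T$. Call $h:E\to\mathbb R$ a *circular $T$-join* if
$$\partial h(v)\equiv\tfrac12\mathbf 1_T(v)\pmod 1\qquad\text{for every }v\in V.$$
Thus $J$ is a $T$-join exactly when $\frac12\mathbf 1_J$ is a circular $T$-join.

**Theorem 4** (Jafari [7], Naserasr [12]). *Let $G$ be an oriented graph, let $T\subseteq V$, and let $x:E\to\mathbb R_{\ge0}$. Suppose that $x(\delta(S))\ge1$ whenever $|S\cap T|$ is odd. Then $G$ has a circular $T$-join $h$ with $|h(e)|\le x(e)$ for every edge $e$.*

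This is a capacitated form of [12, Theorem 16]. We prove it in Section 6.

In this section and the next, $G$ is a bridgeless cubic graph. Since $|\delta(S)|\equiv|S|\pmod2$, every set $S$ of odd size has $|\delta(S)|\in\{3,5,7,\dots\}$.

Call a perfect matching $M$ *good* if it contains exactly one edge of every cut $\delta(S)$ of size three. Fix a good perfect matching $M$, and let $F=E\setminus M$. Orient each circuit of the 2-factor $F$ cyclically, and orient $M$ arbitrarily. Then
$$\partial\mathbf 1_F=0.\tag{2}$$

**Proposition 5.** *There is a flow $f$ modulo 10 such that*
$$f(e)\in\{3,\dots,7\}\quad(e\in M),\qquad f(e)\in\{1,\dots,9\}\quad(e\in F).\tag{3}$$

*Proof.* Put $x=\frac15$ on $M$ and $x=\frac25$ on $F$. Let $|S|$ be odd. If $|\delta(S)|=3$, then $x(\delta(S))=\frac15+\frac25+\frac25=1$, because $M$ is good. Otherwise $|\delta(S)|\ge5$, and again $x(\delta(S))\ge1$.

Theorem 4, with $T=V$, gives $h$ with $|h|\le x$ and $\partial h(v)\in\frac12+\mathbb Z$ for every $v$. Put $a=5\cdot\mathbf 1_E+10h$. All degrees are odd, so $\partial\mathbf 1_E(v)$ is odd, and
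$$\partial a(v)=5\,\partial\mathbf 1_E(v)+10\,\partial h(v)\in10\mathbb Z.$$
The values of $a$ lie in $[3,7]$ on $M$ and in $[1,9]$ on $F$. Any outcome of a random rounding of $a$ is a suitable $f$. ∎

## 4. Translating and rounding

**Proposition 6.** *There is a random flow $g$ modulo 4 that always takes values in $\{1,2,3\}$ on $M$ and satisfies*
$$\Pr[g(e)\equiv0\pmod4]=\frac{38}{165}\qquad\text{for every }e\in F.$$

*Proof.* We describe two procedures. Each takes as input a flow $f$ modulo 10 satisfying (3).

**Procedure A: from 10 to 4.** Let $g$ be a random rounding of
$$a=\frac{2f-7\cdot\mathbf 1_F}{5}.$$
By (2), $\partial a=\frac25\partial f$ takes values in $4\mathbb Z$. So Lemma 2 applies, and $g$ is a flow modulo 4. On $M$ we have $\frac65\le a\le\frac{14}5$, and hence $g\in\{1,2,3\}$.

For $e\in F$ with $f(e)=t$, let $\alpha(t)$ be the probability that $g(e)\equiv0\pmod4$. Formula (1) gives:

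| $t$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $(2t-7)/5$ | $-1$ | $-3/5$ | $-1/5$ | $1/5$ | $3/5$ | $1$ | $7/5$ | $9/5$ | $11/5$ |
| $\alpha(t)$ | $0$ | $2/5$ | $4/5$ | $4/5$ | $2/5$ | $0$ | $0$ | $0$ | $0$ |

**Procedure B: from 10 to 7 to 4.** First let $f'$ be a random rounding of
$$b=\frac{7f+\mathbf 1_F}{10}.$$
By (2), $\partial b=\frac7{10}\partial f$ takes values in $7\mathbb Z$, so $f'$ is a flow modulo 7. On $M$ we have $2.1\le b\le4.9$, and hence $f'\in\{2,3,4,5\}$. On $F$ we have $f'\in\{0,\dots,7\}$.

Given $f'$, let $g$ be a random rounding of
$$c=\frac{4f'+\mathbf 1_F}{7}.$$
The boundary $\partial c=\frac47\partial f'$ takes values in $4\mathbb Z$, so $g$ is a flow modulo 4. On $M$ we have $\frac87\le c\le\frac{20}7$, and hence $g\in\{1,2,3\}$.

For $e\in F$, let $q(j)$ be the probability that $g(e)\equiv0\pmod 4$, given $f'(e)=j$. Formula (1) gives:

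| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $(4j+1)/7$ | $1/7$ | $5/7$ | $9/7$ | $13/7$ | $17/7$ | $3$ | $25/7$ | $29/7$ |
| $q(j)$ | $6/7$ | $2/7$ | $0$ | $0$ | $0$ | $0$ | $4/7$ | $6/7$ |

For $e\in F$ with $f(e)=t$, let $\beta(t)$ be the overall probability that $g(e)\equiv0\pmod4$. If $3\le t\le7$, then $2.2\le b(e)\le5$, so $\beta(t)=0$. For $t=1,2,8,9$, the values of $b(e)$ are $0.8,\ 1.5,\ 5.7,\ 6.4$, respectively. Therefore
$$\begin{aligned}
\beta(1)&=\tfrac15q(0)+\tfrac45q(1)=\tfrac25, &\qquad \beta(2)&=\tfrac12q(1)+\tfrac12q(2)=\tfrac17,\\
\beta(8)&=\tfrac3{10}q(5)+\tfrac7{10}q(6)=\tfrac25, & \beta(9)&=\tfrac35q(6)+\tfrac25q(7)=\tfrac{24}{35}.
\end{aligned}$$

**Mixing the procedures.** Take $f$ from Proposition 5. The function $10\cdot\mathbf 1_E-f$ is also a flow modulo 10 satisfying (3). Choose one of these two flows uniformly at random as the input. For $e\in F$ with $f(e)=t$, the probabilities of $g(e)\equiv0\pmod4$ become:

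| $t$ | $1,9$ | $2,8$ | $3,4,5,6,7$ |
|---|---|---|---|
| A: $\frac12(\alpha(t)+\alpha(10-t))$ | $0$ | $1/5$ | $2/5$ |
| B: $\frac12(\beta(t)+\beta(10-t))$ | $19/35$ | $19/70$ | $0$ |

Independently of the input, use Procedure A with probability $\frac{19}{33}$ and Procedure B with probability $\frac{14}{33}$. The three columns give
$$\frac{14}{33}\cdot\frac{19}{35},\qquad
\frac{19}{33}\cdot\frac15+\frac{14}{33}\cdot\frac{19}{70},\qquad
\frac{19}{33}\cdot\frac25 .$$
Each of these equals $\frac{38}{165}$. ∎

## 5. Proof of Theorem 1

**Reduction to cubic graphs.** Delete isolated vertices. Every remaining vertex has degree at least two. Replace each vertex of degree $d$ by a new circuit of length $d$, attaching one of its $d$ edge-ends to each vertex of that circuit. For $d=2$, the circuit is a pair of parallel edges.

The resulting graph $G'$ is cubic. It is also bridgeless, because the new edges lie on circuits and every circuit of $G$ extends to a circuit of $G'$. Contracting the new edges recovers $G$, so the restriction to $E(G)$ of an even subgraph of $G'$ is an even subgraph of $G$. It therefore suffices to treat cubic graphs.

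**The first $T$-join.** Let $G$ be cubic and bridgeless. Edmonds' theorem [3] says that a vector $z\ge0$ is a convex combination of perfect matchings if $z(\delta(\{v\}))=1$ for every vertex $v$ and $z(\delta(S))\ge1$ for every set $S$ of odd size. The constant vector $\frac13$ satisfies these conditions. Hence there is a random perfect matching $M$ with
$$\Pr[e\in M]=\tfrac13\qquad\text{for every edge }e.$$

If $|\delta(S)|=3$, then $|S|$ is odd, so every perfect matching meets $\delta(S)$. The expected size of $M\cap\delta(S)$ is one. Thus every matching that occurs with positive probability is good.

**The cover.** Given $M$, put $F=E\setminus M$, choose $g$ by Proposition 6, and apply Lemma 3. This always produces a cycle cover with three members.

Conditionally on $M$, an edge of $M$ is covered twice, and an edge of $F$ is covered $1+2\cdot\frac{38}{165}$ times in expectation. The expected multiplicity of every edge is therefore
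$$\frac13\cdot2+\frac23\Bigl(1+\frac{76}{165}\Bigr)=\frac43+\frac{152}{495}=\frac{812}{495}.$$
The weighted statement follows by linearity of expectation. ∎

## 6. A proof of Theorem 4

This section is included for completeness, and we claim no novelty for it. Lemma 7 is Jafari's correction principle [7], which builds on a lattice-coset method of Alon, Bucić and Davies. Its proof and the subsequent splitting argument are adapted from Naserasr [12].

**Lemma 7.** *Let $K$ be an oriented complete graph on a set $U$ with $|U|\ge2$, and let $p:E(K)\to\mathbb R_{\ge0}$. Suppose that, for every partition of $U$ into $k$ nonempty parts, the edges joining different parts have total $p$-weight at least $k-1$. Let $r:U\to\mathbb R$ satisfy $r(U)\in\mathbb Z$. Then there is $h:E(K)\to\mathbb R$ with $|h|\le p/2$ and $\partial h\equiv r\pmod1$.*

*Proof.* Let $\theta:E(K)\to\mathbb R_{\ge0}$, and let $k(s)$ be the number of components of the spanning subgraph with edge set $\{e:\theta(e)\le s\}$. By Kruskal's algorithm and the hypothesis,
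$$\min_R\theta(R)=\int_0^\infty(k(s)-1)\,ds\le\int_0^\infty p(\{e:\theta(e)>s\})\,ds=\sum_ep(e)\theta(e),\tag{4}$$
where $R$ ranges over the spanning trees of $K$.

Fix $\eta>0$, and for $\theta\ge0$ define
$$\Phi(\theta)=\log\sum_R\exp(-\theta(R))+\sum_e(p(e)+\eta)\theta(e).$$
By (4), $\Phi(\theta)\ge\eta\sum_e\theta(e)$. Thus $\Phi$ attains its minimum at some $\theta^*\ge0$.

Put $\gamma_e=\exp(-\theta^*(e))$. Choose a spanning tree $R$ with probability proportional to $\prod_{e\in R}\gamma_e$, and let $\pi_e=\Pr[e\in R]$. The partial derivatives of $\Phi$ at $\theta^*$ are $p(e)+\eta-\pi_e$. They are nonnegative by minimality, so
$$\pi_e\le p(e)+\eta.$$

For an edge $e$ directed from $u$ to $v$, put $d_e=\mathbf 1_{\{u\}}-\mathbf 1_{\{v\}}$. Let $L=\sum_e\gamma_ed_ed_e^{\mathsf T}$ be the weighted Laplacian, and let $L^+$ be its pseudoinverse. Kirchhoff's formula [11, Chapter 4] states that
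$$\pi_e=\gamma_e\,d_e^{\mathsf T}L^+d_e.$$

The set $B=\{b\in r+\mathbb Z^U:b(U)=0\}$ is nonempty. It is a translate of a lattice in the sum-zero hyperplane, on which $L^+$ is positive definite. So we may choose $b\in B$ minimizing $b^{\mathsf T}L^+b$. Since $b\pm d_e\in B$, minimality gives
$$2\,|d_e^{\mathsf T}L^+b|\le d_e^{\mathsf T}L^+d_e.$$

Define $h_\eta(e)=\gamma_e\,d_e^{\mathsf T}L^+b$. Then $\partial h_\eta=LL^+b=b\equiv r\pmod1$, and
$$|h_\eta(e)|\le\pi_e/2\le(p(e)+\eta)/2.$$
Let $\eta\to0$ and pass to a convergent subsequence. The set $r+\mathbb Z^U$ is closed, so the limit has the required properties. ∎

*Proof of Theorem 4.* We use induction on $|V|$. The hypothesis for $S=V$ shows that $|T|$ is even. If $T=\emptyset$, take $h=0$. So assume $|T|\ge2$. In this proof, call $S$ *odd* if $|S\cap T|$ is odd.

**Step 1: minimizing the capacities.** Let $K$ be an arbitrarily oriented complete graph on $V$. Let $\mathcal Y$ be the set of functions $y:E(K)\to\mathbb R_{\ge0}$ satisfying
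$$y(\delta_K(S))\le x(\delta_G(S))\ \text{ for all }S,\qquad y(\delta_K(S))\ge1\ \text{ for odd }S.$$
This set is compact. It is nonempty, as one sees by summing $x$ over parallel edges. Choose $y\in\mathcal Y$ of minimum total weight.

It suffices to find a circular $T$-join $h'$ in $K$ with $|h'|\le y$. Indeed, $b=\partial h'$ then satisfies $b(V)=0$ and $b(S)\le x(\delta_G(S))$ for every $S$. By the max-flow min-cut theorem, $b$ is the boundary of a function $h$ on $E(G)$ with $|h|\le x$.

Write $d(S)=y(\delta_K(S))$. Call $S$ *tight* if it is odd and $d(S)=1$. Complements of tight sets are tight.

**Step 2: $d(\{z\})=0$ for every $z\notin T$.** Suppose instead that $N=\{v:y(zv)>0\}$ is nonempty, and fix $u\in N$. We have:

$(*)$ No tight set $X$ avoiding $z$ contains $N$.

Otherwise $X\cup\{z\}$ would be odd, with $d(X\cup\{z\})=1-d(\{z\})<1$.

If $N=\{u\}$, then by $(*)$ no tight set separates $z$ from $u$. We can decrease $y(zu)$ slightly and stay in $\mathcal Y$, contradicting minimality. So $|N|\ge2$.

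We claim that there is $v\in N\setminus\{u\}$ such that no tight set contains $u$ and $v$ and avoids $z$. If no tight set contains $u$ and avoids $z$, any $v$ will do. Otherwise let $X$ be a maximal such set, and use $(*)$ to choose $v\in N\setminus X$. Suppose that a tight set $X'$ contains $u$ and $v$ and avoids $z$.

- If $X\cap X'$ is odd, then so is $X\cup X'$. Submodularity gives $d(X\cap X')+d(X\cup X')\le2$. Hence $X\cup X'$ is tight, contradicting the maximality of $X$.
- If $X\cap X'$ is not odd, then $X\setminus X'$ and $X'\setminus X$ are odd. The edge $zu$ joins $X\cap X'$ to the complement of $X\cup X'$, which gives the contradiction
$$2=d(X)+d(X')\ge d(X\setminus X')+d(X'\setminus X)+2y(zu)>2.$$

This proves the claim. Now subtract a small $\varepsilon>0$ from $y(zu)$ and $y(zv)$, and add $\varepsilon$ to $y(uv)$. This lowers $d(S)$ by $2\varepsilon$ if $S$ separates $z$ from both $u$ and $v$, and leaves $d(S)$ unchanged otherwise. No tight set is affected, so the new function lies in $\mathcal Y$ when $\varepsilon$ is small. Its total weight is smaller, a contradiction.

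**Step 3: contracting a dense set.** For $W\subseteq V$, let $y[W]$ be the total weight of the edges inside $W$. By Step 2,
$$2y[T]=\sum_{v\in T}d(\{v\})\ge|T|.$$
We may therefore choose an inclusion-minimal set $U$ with $|U|\ge2$ and $2y[U]\ge|U|-1$.

Every nonempty proper subset $W$ of $U$ satisfies $2y[W]\le|W|-1$. Hence, in any partition of $U$ into $k\ge2$ parts, the edges between parts have total $2y$-weight at least
$$(|U|-1)-(|U|-k)=k-1.$$
Thus $p=2y$ satisfies the hypothesis of Lemma 7 on $U$.

Contract $U$ to a single vertex in $K$, deleting the edges inside $U$ and keeping parallel edges. Declare the new vertex to be in $T$ exactly when $U$ is odd. The cut hypothesis is preserved, so induction gives a circular $T$-join $h_1$ of the contracted graph with $|h_1|\le y$. Regard $h_1$ as a function on $E(K)$ that is zero inside $U$.

The function $h_1$ has the required boundary modulo 1 at every vertex outside $U$. The condition at the contracted vertex says that
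$$r(v)=\tfrac12\mathbf 1_T(v)-\partial h_1(v)\qquad(v\in U)$$
has integer sum. Lemma 7 gives $h_2$, supported inside $U$, with $|h_2|\le y$ and $\partial h_2\equiv r\pmod1$ on $U$. Then $h'=h_1+h_2$ is a circular $T$-join of $K$ with $|h'|\le y$, as required in Step 1. ∎
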